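\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\syz}{Syz}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Frobenius Betti numbers bound the ranks of syzygies}
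\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02; Secondary: 13A35, 13D05}
\keywords{Frobenius Betti numbers, projective dimension, Koszul complex, syzygies}

\begin{abstract}
Let $(R,\mm)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\geq 1$. Aberbach and Sarkar proved that a module of finite length has finite projective dimension as soon as $d+1$ consecutive Frobenius Betti numbers vanish, and that $d$ are enough when $R$ is formally equidimensional of positive depth. Their proof uses tight closure and two inductions on the dimension.

We obtain both statements from one elementary inequality: up to a constant depending only on $R$, the rank of the $n$th syzygy is at most the sum of the Frobenius Betti numbers in degrees $n-d,\dots,n-1$. The proof consists of the Artin--Rees lemma and a count of lengths of Koszul homology. It also shows that the equidimensionality hypothesis can be removed.
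\end{abstract}

\maketitle

\section{Introduction}
Let $(R,\mm,k)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\geq1$, and let $M$ be a module of finite length with minimal free resolution $G_\bullet$. Write $\lambda$ for length and $F$ for the Frobenius functor. The Frobenius Betti numbers of $M$ are
$$\beta_i^F(M,R)=\lim_{e\to\infty}\frac{\lambda(H_i(F^e(G_\bullet)))}{p^{ed}}.$$
By a theorem of Peskine and Szpiro \cite{PS}, they vanish for all $i>0$ when $\pd_RM<\infty$. De Stefani, Huneke, and N\'u\~nez-Betancourt \cite{DHN} asked for a converse.

\begin{question}\label{question}
Which of the numbers $\beta_i^F(M,R)$ have to be zero before one can conclude that $\pd_RM<\infty$?
\end{question}

One zero in positive degree is enough over a complete intersection \cite[Corollary 2.5]{Mi} and over a one-dimensional Cohen--Macaulay ring \cite[Corollary 4.8]{DHN}. The general answer is the main theorem of Aberbach and Sarkar \cite[Corollary 3.8]{AS}: $d+1$ consecutive zeros are always enough, and $d$ are enough if $R$ is formally equidimensional and has positive depth. They use \cite{AL} to translate the vanishing into stably phantom homology, and prove each of the two assertions by an induction on $d$ involving test elements. The second assertion also needs colon-capturing, the Buchsbaum--Eisenbud criterion, and a separate treatment of dimension one.

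We give a direct proof that uses none of these tools and never changes the ring. The $n$th syzygy of $M$ has a constant rank $r_n$ on the punctured spectrum. Theorem~\ref{main} says that
\begin{equation}\label{intro}
r_n\ \leq\ C\sum_{j=0}^{d-1}\binom{d-1}{j}\beta^F_{n-1-j}(M,R),
\end{equation}
where $C$ depends only on $R$. Thus $d$ consecutive zeros produce a syzygy of finite length, which must be zero if $\depth R>0$. One further zero gives $\rk G_n=r_n+r_{n+1}=0$, whatever the depth. Equidimensionality plays no part. The full statement is Corollary~\ref{result}.

The closest earlier argument is that of Dailey, Iyengar, and Marley \cite[Section 2]{DIM}, which builds on \cite[Theorem 6.2.2]{AIM} and \cite[Proposition 4.3]{AHIY}. They show that, for large $e$, the Koszul homology of $F^e(G_\bullet)$ on a fixed system of parameters is what it would be if $G_\bullet$ had zero differential. This settles the case in which $d+1$ consecutive modules $H_i(F^e(G_\bullet))$ are actually zero. We add two observations to their idea. First, the comparison comes from an isomorphism of free complexes, to which Frobenius can be applied again. This yields lower bounds of order $p^{ed}$. Second, a factor $1+t$ can be cancelled in the resulting estimate of generating functions. This turns Betti numbers into ranks of syzygies, and $d+1$ into $d$.

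Aberbach and Sarkar also proved that, in dimension two, a nonzero third syzygy of $M$ has infinite length \cite[Theorem 4.10(2)]{AS}. Section~\ref{third}, which is independent of Section~\ref{FB}, gives a short proof of this in every positive dimension.

\section{Brief background on free complexes}

Throughout, $(R,\mm,k)$ is a Noetherian local ring of dimension $d\geq1$. Except in Section~\ref{third} it has characteristic $p>0$, and $q$ stands for $p^e$. The standard facts that we use can be found in \cite{BH}. Since the Hilbert--Samuel polynomial of $R$ has degree $d$, there is an $\varepsilon>0$ such that
\begin{equation}\label{HS}
\lambda(R/\mm^n)\geq\varepsilon n^d\qquad\text{for all }n\geq1.
\end{equation}

All complexes are zero in negative degrees. A \emph{free complex} is a complex of finitely generated free modules. It is \emph{minimal} if the entries of its matrices lie in $\mm$. We write $K(\ux)$ for the Koszul complex on a sequence $\ux$, and $\ux^q$ for the sequence of $q$th powers. For a complex $X$ and an element $y\in R$, the complex $K(y)\otimes X$ is the mapping cone of multiplication by $y$ on $X$. Hence there are exact sequences
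\begin{equation}\label{cone}
0\longrightarrow H_n(X)/yH_n(X)\longrightarrow H_n(K(y)\otimes X)\longrightarrow (0:_{H_{n-1}(X)}y)\longrightarrow0.
\end{equation}

The functor $F^e$ is base change along the ring map $r\mapsto r^q$. On a free complex it raises each matrix entry to the $q$th power, so $F^e(K(\ux))=K(\ux^q)$. It commutes with tensor products and with localization.

\begin{remark}\label{ranks}
Let $(G_\bullet,\phi_\bullet)$ be a free complex whose homology modules have finite length, and put $b_n=\rk G_n$. Let $\pp\neq\mm$ be a prime; one exists since $d\geq 1$. Then $(G_\bullet)_\pp$ is exact, hence split exact. The same is then true of $F^e(G_\bullet)_\pp$, so the homology modules of $F^e(G_\bullet)$ have finite length. Moreover, the image of $\phi_n\colon G_n\to G_{n-1}$ is free at $\pp$, and its rank $r_n$ satisfies
$$r_0=0,\qquad b_n=r_n+r_{n+1}.$$
These equations show that $r_n$ does not depend on $\pp$. In particular, $r_n=0$ if and only if $\im\phi_n$ has finite length.
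\end{remark}

\begin{definition}
For $G_\bullet$ as in Remark~\ref{ranks} and $i\in\mathbb Z$, set
$$\beta_i^F(G_\bullet)=\lim_{e\to\infty}\lambda(H_i(F^e(G_\bullet)))/q^d.$$
When $G_\bullet$ resolves $M$, this number is $\beta_i^F(M,R)$.
\end{definition}

Seibert \cite{S} proved that the limit exists. The proofs below do not depend on this, as they remain valid with $\limsup$ in place of $\lim$.

\section{Vanishing Frobenius Betti numbers and the ranks of syzygies}\label{FB}

In this section we prove \eqref{intro} and deduce the answer to Question~\ref{question}. The first lemma is a version of \cite[Proposition 2.5]{DIM} at the level of complexes. The use of Artin--Rees to control a small perturbation of a differential goes back at least to Eisenbud \cite{E}. We write $G^0_\bullet$ for the complex with the same modules as $G_\bullet$ and zero differential.

\begin{lemma}\label{split}
Let $K$ be the Koszul complex on a system of parameters of $R$. There is an integer $s\geq1$ such that, for every free complex $(G_\bullet,\phi_\bullet)$ with matrix entries in $\mm^s$, the complexes $K\otimes G_\bullet$ and $K\otimes G^0_\bullet$ are isomorphic.
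\end{lemma}

\begin{proof}
Let $Z$ and $B$ be the cycles and the boundaries of $(K,\partial)$. A power of $\mm$ kills $Z/B$, so the Artin--Rees lemma gives an $s\geq 1$ with $Z\cap\mm^sK\subseteq B$. The differential of $K\otimes G_\bullet$ is $\partial+\delta$, where
$$\partial(a\otimes g)=\partial(a)\otimes g,\qquad \delta(a\otimes g)=(-1)^{|a|}a\otimes\phi(g).$$
Note that $\partial\delta=-\delta\partial$ and $\delta^2=0$.

Fix a basis of each $G_n$, and let $g\in G_n$ be a basis element. Starting from $z_{-1}=0$ and $z_0=1\otimes g$, we choose $z_j\in K_j\otimes G_{n-j}$ such that $\partial z_j=-\delta z_{j-1}$ for all $j\geq0$. Suppose that $z_j$ has been chosen. Then $\delta z_j\in\mm^sK_j\otimes G_{n-j-1}$ and
$$\partial\delta z_j=-\delta\partial z_j=\delta^2z_{j-1}=0.$$
So the coordinates of $\delta z_j$ in the basis of $G_{n-j-1}$ lie in $Z\cap\mm^sK\subseteq B$, and $z_{j+1}$ exists. Since $K_j=0$ for $j>d$, the element $z(g)=z_0+\dots+z_d$ is a cycle of $K\otimes G_\bullet$.

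Using the exterior product of $K$, define an $R$-linear map
$$\theta\colon K\otimes G^0_\bullet\longrightarrow K\otimes G_\bullet,\qquad \theta(a\otimes g)=a\cdot z(g)$$
for $a\in K$ and basis elements $g$. The Leibniz rule gives $(\partial+\delta)(a\cdot z(g))=\partial(a)\cdot z(g)$, so $\theta$ is a map of complexes. On the common underlying module, $\theta-\mathrm{id}$ strictly raises the degree in $K$ and is therefore nilpotent. Hence $\theta$ is bijective.
\end{proof}

For a complex $X$ whose homology modules have finite length, put
$$h(X)=\sum_{n\geq0}\lambda(H_n(X))\,t^n\in\mathbb Z[[t]].$$
We write $\preceq$ for coefficientwise inequality of power series.

\begin{lemma}\label{count}
For such a complex $X$ and any sequence $\ux=x_1,\dots,x_d$ in $R$,
$$\frac{h(K(\ux)\otimes X)}{1+t}\ \preceq\ (1+t)^{d-1}h(X).$$
\end{lemma}

\begin{proof}
The kernel and cokernel of an endomorphism of a finite length module have the same length. So for $y\in R$ the sequences \eqref{cone} give
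$$\frac{h(K(y)\otimes X)}{1+t}=\sum_{n\geq 0}\lambda\big(H_n(X)/yH_n(X)\big)\,t^n\ \preceq\ h(X).$$
Multiplying by $1+t$, we also have $h(K(y)\otimes X)\preceq(1+t)h(X)$. Apply the first inequality once and the second $d-1$ times:
\[
\frac{h(K(\ux)\otimes X)}{1+t}\ \preceq\ h(K(x_2,\dots,x_d)\otimes X)\ \preceq\ (1+t)^{d-1}h(X).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $(R,\mm)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\geq1$. There is a constant $C$ such that every minimal free complex $(G_\bullet,\phi_\bullet)$ with homology modules of finite length satisfies
$$r_n\ \leq\ C\sum_{j=0}^{d-1}\binom{d-1}{j}\beta^F_{n-1-j}(G_\bullet)\qquad\text{for all }n\geq1.$$
In particular, if $\beta^F_i(G_\bullet)=\dots=\beta^F_{i+d-1}(G_\bullet)=0$ for some $i\geq0$, then $r_{i+d}=0$ and $\im\phi_{i+d}$ has finite length.
\end{theorem}

\begin{proof}
Fix a system of parameters $\ux$, take $s$ from Lemma~\ref{split}, and choose $c$ with $p^c\geq s$. The entries of $F^c(G_\bullet)$ lie in $\mm^s$, so $K(\ux)\otimes F^c(G_\bullet)\cong K(\ux)\otimes G_\bullet^0$. Applying $F^e$ to this isomorphism gives
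$$K(\ux^q)\otimes F^{e+c}(G_\bullet)\ \cong\ K(\ux^q)\otimes G^0_\bullet\qquad\text{for all }e\geq0.$$
The right side is a direct sum of shifted copies of $K(\ux^q)$. As $b_n=r_n+r_{n+1}$ and $r_0=0$, it follows that
$$h\big(K(\ux^q)\otimes F^{e+c}(G_\bullet)\big)=h(K(\ux^q))\sum_{n\geq0}b_nt^n=(1+t)\,h(K(\ux^q))\sum_{n\geq1}r_nt^{n-1}.$$
Lemma~\ref{count} now yields
$$h(K(\ux^q))\sum_{n\geq1}r_nt^{n-1}\ \preceq\ (1+t)^{d-1}\,h(F^{e+c}(G_\bullet)).$$
Both factors on the left have nonnegative coefficients. By \eqref{HS}, the constant term of the first is $\lambda(R/(\ux^q))\geq\lambda(R/\mm^q)\geq\varepsilon q^d$. Comparing coefficients of $t^{n-1}$, we get
$$\varepsilon q^d\,r_n\ \leq\ \sum_{j=0}^{d-1}\binom{d-1}{j}\lambda\big(H_{n-1-j}(F^{e+c}(G_\bullet))\big).$$
Divide by $p^{(e+c)d}$ and let $e\to\infty$. This proves the inequality with $C=p^{cd}/\varepsilon$. For the last assertion, take $n=i+d$ and use Remark~\ref{ranks}.
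\end{proof}

The full equivalence in \cite{AS} also includes two classical consequences of finite projective dimension, due in characteristic $p$ to Peskine and Szpiro \cite{PS}. They are obtained in \cite{AS} by citing the Frobenius acyclicity theorem and the improved new intersection theorem. To keep this note self-contained, we prove the case that is needed, by a form of the usual Frobenius argument.

\begin{proposition}\label{classical}
Let $M\neq0$ have finite length and finite projective dimension, with minimal free resolution $G_\bullet$. Then $H_i(F^e(G_\bullet))=0$ for all $i>0$ and $e\geq0$, and $R$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
By the Auslander--Buchsbaum formula, $G_\bullet$ has length $n=\depth R$. Taking powers of a maximal regular sequence, we find a regular sequence $\uy=y_1,\dots,y_n$ that kills $M$. Then $\uy^q$ is regular and kills $F^e(M)=H_0(F^e(G_\bullet))$. Also $F^e(M)$ maps onto $F^e(k)$, and hence onto $R/\mm^q$.

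Since $\uy^q$ is regular, $Y=K(\uy^q)\otimes F^e(G_\bullet)$ has the same homology as the complex $R/(\uy^q)\otimes F^e(G_\bullet)$. Thus $H_j(Y)=0$ for $j>n$, and $H_n(Y)$ embeds in $(R/(\uy^q))^{b_n}$. Let $u$ be the largest index for which $L=H_u(F^e(G_\bullet))$ is nonzero. Using \eqref{cone} $n$ times gives $H_{u+n}(Y)\cong(0:_L(\uy^q))$, which is nonzero because $L$ has finite length. Therefore $u=0$, which is the first assertion, and $H_n(Y)\cong F^e(M)$.

Finally, $R/(\uy^q)$ has a filtration with $q^n$ factors isomorphic to $R/(\uy)$, and $H^0_\mm$ is left exact. Hence
$$\varepsilon q^d\leq\lambda(F^e(M))\leq b_n\,\lambda\big(H^0_\mm(R/(\uy^q))\big)\leq b_n\,q^n\,\lambda\big(H^0_\mm(R/(\uy))\big)$$
for every $q$. This forces $n\geq d$.
\end{proof}

The equivalence of (1)--(5) below is \cite[Corollary 3.8]{AS}, where $M\neq0$ is implicit. Condition (6) is (5) with the equidimensionality removed.

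\begin{corollary}\label{result}
Let $(R,\mm)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\geq1$. For a module $M\neq0$ of finite length, write $\beta_i^F=\beta_i^F(M,R)$. The following conditions are equivalent.
\begin{enumerate}
\item $\beta_i^F=0$ for every $i\geq1$.
\item $\beta_i^F=\dots=\beta_{i+d}^F=0$ for some $i\geq0$.
\item $\pd_RM<\infty$.
\item $R$ is Cohen--Macaulay, and $\beta_i^F=\dots=\beta_{i+d-1}^F=0$ for some $i\geq1$.
\item $R$ is formally equidimensional of positive depth, and $\beta_i^F=\dots=\beta_{i+d-1}^F=0$ for some $i\geq1$.
\item $R$ has positive depth, and $\beta_i^F=\dots=\beta_{i+d-1}^F=0$ for some $i\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{classical}, (3) implies (1) and (4). The implications $(1)\Rightarrow(2)$ and $(5)\Rightarrow(6)$ are trivial. A Cohen--Macaulay ring has depth $d\geq1$, and its completion is Cohen--Macaulay and hence equidimensional, so $(4)\Rightarrow(5)$. Now let $(G_\bullet,\phi_\bullet)$ be the minimal free resolution of $M$.

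$(2)\Rightarrow(3)$ Theorem~\ref{main}, applied at $i$ and at $i+1$, gives $r_{i+d}=r_{i+d+1}=0$. The sum of these numbers is $\rk G_{i+d}$, so $G_{i+d}=0$.

$(6)\Rightarrow(3)$ By Theorem~\ref{main}, $\im\phi_{i+d}$ is a finite length submodule of a free module. Since $\depth R>0$, it is zero.
\end{proof}

\begin{remark}
An ideal of finite length in $R$ is nilpotent. So Theorem~\ref{main} also contains \cite[Theorem 3.7]{AS}, which says, for formally equidimensional $R$ and under the same vanishing hypothesis on the complex $G_\bullet$, that $\phi_{i+d}$ has nilpotent entries.
\end{remark}

\begin{remark}
The depth hypothesis in (6) cannot simply be omitted. Take the familiar example $R=k[[x,y]]/(x^2,xy)$ and $M=R/(y)$, where $d=1$. The resolution of $M$ begins with $\phi_1=y$ and $\phi_2=x$, so $H_1(F^e(G_\bullet))=xR\cong k$ for all $e\geq1$. Thus $\beta_1^F(M,R)=0$. But $\pd_RM=\infty$, because $R$ is not Cohen--Macaulay.
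\end{remark}

\section{Third syzygies of finite length modules}\label{third}

In this section $R$ has arbitrary characteristic. Let $M$ be a module of finite length with minimal free resolution $(G_\bullet,\phi_\bullet)$, and put $\syz_nM=\im\phi_n$ and $I=H^0_\mm(R)$. A nonzero third syzygy of $M$ was shown to have infinite length in \cite[Corollary 5.10]{DHN} for $d=1$ and in \cite[Theorem 4.10(2)]{AS} for $d=2$. Both proofs compute an Euler characteristic modulo suitably chosen parameters. If one computes it with coefficients in $I$ instead, no parameters have to be chosen.

For $d\leq2$ the formula below is \cite[Lemma 4.12]{AS}. The vanishing modulo $I$ in its proof is \cite[Lemma 5.2]{DHN}. Closely related arguments appear in \cite{A}, and we claim no priority for the results of this section.

\begin{proposition}\label{formula}
If $n\geq2$ and $\syz_{n+1}M$ has finite length, then
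$$\lambda(\syz_{n+1}M)=\sum_{j=0}^{n-2}(-1)^{n-1-j}\lambda(\tor_j^R(M,I)).$$
\end{proposition}

\begin{proof}
Let $X$ be the complex $0\to G_n\to\dots\to G_0\to0$. Its homology is $M$ in degree $0$, $\syz_{n+1}M$ in degree $n$, and zero elsewhere. So $X$ is split exact on the punctured spectrum. This has two consequences. First, $\sum_{j=0}^n(-1)^j\rk G_j=0$. Second, $H_n(X/IX)$ is a finite length submodule of a free $R/I$-module, and is therefore zero.

The long exact sequence of $0\to IX\to X\to X/IX\to0$ now shows that $H_n(IX)\cong\syz_{n+1}M$ and that $H_{n-1}(IX)$ embeds in $H_{n-1}(X)=0$. Since $IX\cong X\otimes I$, we have $H_j(IX)\cong\tor_j^R(M,I)$ for $j\leq n-2$. The terms of $IX$ have finite length, so
$$\sum_{j=0}^n(-1)^j\lambda(H_j(IX))=\lambda(I)\sum_{j=0}^n(-1)^j\rk G_j=0.$$
Solving for $\lambda(H_n(IX))$ gives the formula.
\end{proof}

\begin{corollary}
Over a Noetherian local ring of positive dimension, the third syzygy of a finite length module $M$ is either zero or of infinite length.
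\end{corollary}

\begin{proof}
If it has finite length, then Proposition~\ref{formula} with $n=2$ gives $\lambda(\syz_3M)=-\lambda(M\otimes I)\leq0$.
\end{proof}

\end{document}
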